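\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\E}{\mathfrak{E}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Floc}{\F_{\mathrm{loc}}}
\newcommand{\Fz}{\F^{(0)}_{\mathrm{loc}}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\TTR}{\mathcal{T}_{\mathrm{r}}}
\newcommand{\TR}{\cdot_{\TTR}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ph}{\varphi}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eex}{\hfill$\blacktriangle$}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\title{Associativity of the renormalized time-ordered product\\
from the inverse function theorem}
\author{Claude}
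\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fredenhagen and Rejzner that the
renormalized time-ordered product is an associative binary operation. The
essential point is that a multilocal functional factorizes uniquely into local
ones. We deduce this from a geometric fact: linearly independent local
functionals that vanish at the origin have linearly independent differentials
at some field configuration. Their joint range therefore contains an open set,
and they satisfy no polynomial relation. Only first derivatives of local
functionals enter the argument. We also show that the corresponding statement
for fermionic fields follows from the bosonic one.
\end{abstract}

\section{Introduction}

\begin{flushright}
\textit{Simplify, simplify.}\\
H.\,D. Thoreau, \textit{Walden}
\end{flushright}

\noindent
One meaning of the \textit{locality principle} is that a field configuration
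can be prescribed independently near different points of spacetime. In this
paper we follow that observation to one of its algebraic consequences in
perturbative quantum field theory.

Causal perturbation theory, founded by Epstein and Glaser \cite{EG} and later
brought to curved spacetimes and to the functional formalism \cite{BF,BDF},
provides time-ordered products as a sequence of multilinear maps $\TT^n$ on
local functionals. The Batalin-Vilkovisky formalism asks for more, namely for
a binary product. One would like to define a time ordering operator by
$F_1\cdots F_n\mapsto\TT^n(F_1\otimes\dots\otimes F_n)$ and use it to
transport the pointwise product. This makes sense provided that the pointwise
products of local functionals obey no unexpected relations.

That there are none was shown in Rejzner's thesis \cite{Rej} and in her paper
with Fredenhagen \cite[Section 3.2]{FR}: the multiplication $m$ is a bijection
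from the symmetric algebra of local functionals vanishing at $0$ onto the
multilocal functionals. The result has since become a standard part of the
formalism, see for example \cite{FR2,BRZ,RS}. In \cite{Rej} the inverse of $m$
is constructed degree by degree, by recovering functions on products of jet
bundles, and injectivity is then checked separately. The shortest proof known
to us is the one in \cite{FR}, which needs only the second part. There one
takes a relation of degree $n$ and differentiates it $n$ times at distinct
points, which removes the terms of lower degree. The remaining term is read as
a functional of $n$ independent fields, with the help of a partition of unity.
The resulting identity is extended to coinciding points and integrated in
each of the $n$ fields.

Here we do not work on the relation at all. We look at the finitely many local
functionals $F_1,\dots,F_r$ which occur in it, and show that the map
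$(F_1,\dots,F_r)$ is a submersion at one suitably chosen configuration. This
excludes all relations at once. No product is differentiated, and there are no
higher derivatives, no functionals of several fields and no separation of
degrees. Their place is taken by the inverse function theorem in $\RR^r$.

Two ingredients are taken from \cite{Rej,FR}: gluing configurations near
distinct points, and continuity of $F^{(1)}(\ph)(x)$ in $x$. The passage from
the bijectivity of $m$ to the time-ordered product is also due to Fredenhagen
and Rejzner \cite{FR,FR2}. Inferring algebraic independence from independent
differentials is the classical Jacobian criterion (cf.\
\cite[Section 3.10]{Hum}). Our contribution is Proposition \ref{open} and its
use for this problem.

Section \ref{classical} concerns the classical theory and contains the whole
argument for the bijectivity of $m$. In section \ref{quantum} we state the
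main theorem and complete its proof. Section \ref{fermions} is a supplement on
more general fields, and is not needed for the theorem.

\section{Local and multilocal functionals}\label{classical}

\subsection{Kinematical structure}

Let $M$ be a spacetime with volume form $dx$. In \cite{Rej} the theorem is
stated for Minkowski space, but in this section $M$ may be any smooth manifold
of positive dimension with a volume form. The configuration space of the
scalar field is $\E(M)\doteq\mathcal{C}^\infty(M,\RR)$. Functionals are real
or complex valued functions on $\E(M)$, smooth in the sense of calculus on
locally convex spaces. In particular they are smooth in the ordinary sense on
finite dimensional affine subspaces, and
\[
\big\langle F^{(1)}(\ph),h\big\rangle\doteq\frac{d}{dt}\Big|_{t=0}F(\ph+th)
\]
is linear in $h$.

Local functionals of compact spacetime support are described in two ways in
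\cite{Rej} (see \cite{BDLR} for a careful comparison). In the first, they are
integrals $\int f(j_x\ph)\,dx$ of functions on the jet bundle. In the second,
they are \textit{additive},
\begin{equation}\label{add}
F(\ph_1+\ph_2+\ph_3)=F(\ph_1+\ph_2)-F(\ph_2)+F(\ph_2+\ph_3)
\quad\text{if }\supp\ph_1\cap\supp\ph_3=\varnothing\,,
\end{equation}
and the wave front sets of their derivatives are conormal to the thin
diagonals. Either description may be adopted here. In both, local functionals
form a vector space $\Floc(M)$ which contains the constants and is stable
under taking real and imaginary parts. Apart from this we use just two
properties of $F\in\Floc(M)$:
\begin{itemize}
\item[\bf L1.] For each $\ph$, the derivative $F^{(1)}(\ph)$ is a continuous
compactly supported function, so that
$\langle F^{(1)}(\ph),h\rangle=\int F^{(1)}(\ph)(x)\,h(x)\,dx$.
\item[\bf L2.] If $\ph=\psi$ on an open set $U$, then
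$F^{(1)}(\ph)=F^{(1)}(\psi)$ on $U$.
\end{itemize}
In the first description both hold because $F^{(1)}(\ph)$ is the
Euler-Lagrange expression of $f$. In the second, the wave front set condition
for the first derivative says that $F^{(1)}(\ph)$ is smooth, which gives
\textbf{L1}. For \textbf{L2}, take $h$ with $\supp h\subset U$ and insert
$(\ph_1,\ph_2,\ph_3)=(\psi-\ph,\ph,th)$ in \eqref{add}. This gives
$F(\psi+th)-F(\psi)=F(\ph+th)-F(\ph)$, and we differentiate at $t=0$.

The algebra $\F(M)$ of \textit{multilocal functionals} consists of finite sums
of finite pointwise products of local ones. Let $\Fz(M)$ be the space of local
functionals with $F(0)=0$, and let $S^\bullet\Fz(M)$ be its algebraic
symmetric algebra, with the scalars in degree $0$. Pointwise multiplication
defines an algebra homomorphism
\[
m:S^\bullet\Fz(M)\rightarrow\F(M)\,.
\]

\subsection{Independence of local functionals}

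We now come to the main step.

\begin{prop}\label{open}
Let $F_1,\dots,F_r\in\Fz(M)$ be real valued and linearly independent. Then the
range of $\bF\doteq(F_1,\dots,F_r):\E(M)\rightarrow\RR^r$ contains a nonempty
open set.
\end{prop}

\begin{proof}
The vectors
\[
v(\ph,x)\doteq\big(F_1^{(1)}(\ph)(x),\dots,F_r^{(1)}(\ph)(x)\big)\,,
\qquad\ph\in\E(M),\ x\in M\,,
\]
span $\RR^r$. Indeed, if $\lambda$ is orthogonal to all of them, then
$\sum_i\lambda_iF_i$ has zero derivative everywhere and vanishes at $0$. It is
therefore zero, and $\lambda=0$.

Choose a basis $v(\ph_1,x_1),\dots,v(\ph_r,x_r)$. By \textbf{L1} it stays a
basis when the $x_j$ are moved slightly, so we may take these points distinct.
Using bump functions with disjoint supports, choose a single $\ph\in\E(M)$
which agrees with $\ph_j$ near $x_j$ for every $j$. By \textbf{L2}, the
vectors $v(\ph,x_j)=v(\ph_j,x_j)$ form a basis.

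It follows that the derivative $h\mapsto\int v(\ph,x)h(x)\,dx$ of $\bF$ at
$\ph$ maps $\E(M)$ onto $\RR^r$, since a vector orthogonal to its range is
orthogonal to every $v(\ph,x)$. Let $h_1,\dots,h_r$ be mapped to a basis. Then
$t\mapsto\bF(\ph+\sum_jt_jh_j)$ is a smooth map $\RR^r\rightarrow\RR^r$ with
invertible derivative at $0$. By the inverse function theorem its range
contains a neighbourhood of $\bF(\ph)$.
\end{proof}

\begin{cor}\label{bij}
The multiplication $m:S^\bullet\Fz(M)\rightarrow\F(M)$ is bijective.
\end{cor}

\begin{proof}
It is surjective, because every local $F$ is the sum of the constant $F(0)$
and an element of $\Fz(M)$. An element $A\in S^\bullet\Fz(M)$ involves
finitely many local functionals. Let $F_1,\dots,F_r$ be a basis of the real
span of their real and imaginary parts. Then $A=P(F_1,\dots,F_r)$ in the
symmetric algebra, for some polynomial $P$, and $m(A)=P\circ\bF$. If $m(A)=0$,
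then by Proposition \ref{open} the polynomial $P$ vanishes on a nonempty open
subset of $\RR^r$. Hence $P=0$ and $A=0$.
\end{proof}

It may help to see the mechanism at work, and to see that both locality
properties are needed.

\begin{exa}
Let $F_k(\ph)=\int f\ph^k\,dx$ for $k=1,\dots,r$, with a real test function
$f\neq0$. Then $v(\ph,x)=f(x)\,(1,2\ph(x),\dots,r\ph(x)^{r-1})$. By the
Vandermonde determinant, $\bF$ is a submersion at every $\ph$ that takes $r$
different values on the set where $f\neq0$.

On the other hand, $G$ and $G^2$ always satisfy a polynomial relation. For
$G(\ph)=\ph(x_0)$ they are linearly independent and additive, but \textbf{L1}
fails. For $G(\ph)=\int f\ph\,dx$ they are linearly independent and satisfy
\textbf{L1}, but \textbf{L2} fails for $G^2$.\eex
\end{exa}

\section{Renormalization}\label{quantum}

\subsection{Renormalized time-ordered products}

We can now pass to the quantum theory. Let $\fA(M)$ be the algebra of
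observables of the free field. Let $\alpha_H$ be the linear map which
represents its elements as functionals, for a given mass and Hadamard function
$H$ \cite{BDF,Rej}. As in \cite{Rej}, we fix a system of renormalized
time-ordered products. These are symmetric multilinear maps
\[
\TT^n:\Floc(M)^{\otimes n}\rightarrow\fA(M)[[\hbar]]\,,\qquad
\TT^0=1\,,\quad\TT^1=\alpha_H^{-1}\,,
\]
which are the Taylor coefficients of a formal S-matrix obeying the axioms of
\cite{BDF}. We need two consequences of these axioms. A constant functional
has empty support, so \textit{causal factorization} gives
\begin{equation}\label{unit}
\TT^{n+1}(1\otimes F_1\otimes\dots\otimes F_n)=\TT^n(F_1\otimes\dots\otimes F_n)\,.
\end{equation}
The axiom of \textit{$\ph$-locality}, taken at order zero, says that
$\alpha_H\TT^n(F^{\otimes n})(\ph)$ is unchanged modulo $\hbar$ if $F$ is
replaced by the constant $F(\ph)$. By \eqref{unit} it therefore equals
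$F(\ph)^n$ modulo $\hbar$, and polarization gives the classical limit
\begin{equation}\label{limit}
\alpha_H\TT^n(F_1\otimes\dots\otimes F_n)=F_1\cdots F_n+\mathcal{O}(\hbar)\,.
\end{equation}
All linear maps are extended to formal power series in $\hbar$ term by term.

\subsection{Associativity of the renormalized time-ordered product}

\begin{thm}[Fredenhagen, Rejzner]\label{main}
The multiplication $m$ has an inverse
$\beta:\F(M)\rightarrow S^\bullet\Fz(M)$, and the time ordering operator
\[
\TTR\doteq\Big(\bigoplus_n\TT^n\Big)\circ\beta\ :\
\F(M)[[\hbar]]\rightarrow\fA(M)[[\hbar]]
\]
is injective. On its image $\mathcal{D}_{\TTR}(M)$, the formula
\[
A\TR B\doteq\TTR\big(\TTR^{-1}A\cdot\TTR^{-1}B\big)
\]
defines an associative and commutative product. For local $F_1,\dots,F_n$ one
has
\begin{equation}\label{nfold}
\TT^1F_1\TR\cdots\TR\TT^1F_n=\TT^n(F_1\otimes\dots\otimes F_n)\,.
\end{equation}
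\end{thm}

\begin{proof}
The map $\beta$ exists by Corollary \ref{bij}. By \eqref{limit} we have
$\alpha_H\TTR F=m\beta F+\mathcal{O}(\hbar)=F+\mathcal{O}(\hbar)$ for
$F\in\F(M)$. So $\alpha_H\TTR$ preserves the lowest nonzero coefficient of a
power series, and $\TTR$ is injective.

Thus $\TTR$ is a linear bijection of $\F(M)[[\hbar]]$ onto
$\mathcal{D}_{\TTR}(M)$, and by definition it carries the pointwise product to
$\TR$. The pointwise product is associative and commutative, hence so is $\TR$.

Finally, the identity
$\TTR(F_1\cdots F_n)=\TT^n(F_1\otimes\dots\otimes F_n)$ holds by definition
for $F_i\in\Fz(M)$. By multilinearity and \eqref{unit} it holds for all local
$F_i$, and this gives \eqref{nfold}.
\end{proof}

\section{Fermionic fields}\label{fermions}

The proof of the theorem is complete. In gauge theories one also uses its
graded version \cite{Rej,FR,BRZ}, so we show that this follows from
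Proposition \ref{open} as well.

\subsection{Multiplets of commuting fields}

Let first $\E(M)=\Gamma(B)$ for a real vector bundle $B$ of finite rank, so
that $F^{(1)}(\ph)$ is a section of $B^*$. In the proof of Proposition
\ref{open}, replace $v(\ph,x)$ by the vector $v(\ph,g,x)$ with components
$F_i^{(1)}(\ph)(x)\cdot g(x)$, where $g\in\E(M)$. These vectors span $\RR^r$
for the same reason as before. We choose a basis $v(\ph_j,g_j,x_j)$, separate
the $x_j$ and glue the $\ph_j$ to $\ph$. If $\lambda$ is orthogonal to the
range of the derivative of $\bF$ at $\ph$, then
$\sum_i\lambda_iF_i^{(1)}(\ph)=0$. So $\lambda$ is orthogonal to the basis
$v(\ph,g_j,x_j)$ and vanishes. The rest of the proof is unchanged, and
Corollary \ref{bij} follows as before.

\begin{cor}\label{span}
Let $\bF$ map $\Gamma(B)$ into a finite dimensional real vector space, with
components in $\Fz(M)$. A polynomial that vanishes on the range of $\bF$
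vanishes on the linear span $W$ of this range.
\end{cor}

\begin{proof}
The components of $\bF$ in a basis of $W$ are linearly independent elements of
$\Fz(M)$, so the range contains a nonempty open subset of $W$.
\end{proof}

\subsection{Graded functionals}

Let $B_0$ and $B_1$ be the bundles of commuting and anticommuting fields. A
\textit{graded functional} is a sequence $F=(F^{[k]})_{k\geq0}$, where
$F^{[k]}(\ph;u_1,\dots,u_k)$ depends on $\ph\in\Gamma(B_0)$ and is alternating
multilinear in $u_1,\dots,u_k\in\Gamma(B_1)$. The parity is that of $k$, and
the product is the wedge product, written as a sum over shuffles. We call $F$
local if each $F^{[k]}$ is a local functional of the commuting multiplet
$(\ph,u_1,\dots,u_k)$, cf.\ \cite{BDLR}. Now $\Fz(M)$ consists of the local
$F$ with $F^{[0]}(0)=0$, and $S^\bullet$ is the graded symmetric algebra. The
proof below uses the familiar device of auxiliary Grassmann parameters (see
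for example \cite{BDFR}).

\begin{prop}
For graded functionals, $m:S^\bullet\Fz(M)\rightarrow\F(M)$ is bijective.
\end{prop}

\begin{proof}
Surjectivity is seen as before. An element of the kernel can be written as
$P(F_1,\dots,F_r)$. Here the $F_i\in\Fz(M)$ are real, linearly independent and
of definite parity, and $P$ is a polynomial in graded commuting variables
$y_i$ of the same parities. Suppose that $P\neq0$. Then it has degree
$n\geq1$, and its leading part is
$\sum c^{i_1\dots i_n}y_{i_1}\cdots y_{i_n}$ with a graded symmetric tensor
$c\neq0$.

Consider the evaluations $e(F)=F^{[k]}(\ph;u_1,\dots,u_k)$, for all $k$ and
all arguments. Since the $F_i$ are linearly independent, the vectors
$(e(F_1),\dots,e(F_r))$ span $\RR^r$. Hence there are evaluations
$e_1,\dots,e_n$, of orders $k_1,\dots,k_n$, with
\begin{equation}\label{nonzero}
\sum c^{i_1\dots i_n}\,e_1(F_{i_1})\cdots e_n(F_{i_n})\neq0\,.
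\end{equation}
Let $\Lambda$ be the real Grassmann algebra on $\theta_1,\dots,\theta_N$,
where $N=k_1+\dots+k_n$. For a commuting multiplet $\chi=(\ph,u_1,\dots,u_N)$
put
\[
F(\chi)\doteq\sum_{k=0}^N\ \sum_{a_1<\dots<a_k}
F^{[k]}(\ph;u_{a_1},\dots,u_{a_k})\,\theta_{a_1}\cdots\theta_{a_k}\,.
\]
The map $F\mapsto F(\chi)$ preserves products and parity. So $P$ vanishes on
the range of $\bF:\chi\mapsto(F_1(\chi),\dots,F_r(\chi))\in\Lambda^r$. The
components of $\bF$ are ordinary local functionals vanishing at $0$. By
Corollary \ref{span}, applied to each Grassmann component of $P$, we have
$P(w)=0$ for all $w$ in the span $W$ of this range. For $w^1,\dots,w^n\in W$,
the coefficient of $t_1\cdots t_n$ in $P(\sum_jt_jw^j)$ is therefore zero. By
graded symmetry of $c$ this means
\begin{equation}\label{zero}
\sum c^{i_1\dots i_n}\,w^1_{i_1}\cdots w^n_{i_n}=0\,.
\end{equation}
Split $\{1,\dots,N\}$ into consecutive blocks of lengths $k_1,\dots,k_n$. Let
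$\chi_j$ consist of the arguments of $e_j$, with its $u$'s placed in the
$j$-th block and zeros in the other blocks, and take $w^j=\bF(\chi_j)$. Then
$w^j_i$ involves only the generators of the $j$-th block, and the coefficient
of their ordered product is $e_j(F_i)$. So the coefficient of
$\theta_1\cdots\theta_N$ in \eqref{zero} is the left hand side of
\eqref{nonzero}, a contradiction.
\end{proof}

For graded symmetric maps $\TT^n$ satisfying \eqref{unit} and \eqref{limit},
the proof of Theorem \ref{main} now applies without change, and yields an
associative, graded commutative product.

\section*{Conclusions}

We have traced the associativity of the renormalized time-ordered product to
one geometric property of the classical theory. A linear independence of local
functionals is witnessed by first derivatives at finitely many points, and
locality lets us realize all these witnesses in one configuration. Near that
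configuration the functionals are coordinates on a finite dimensional slice of
$\E(M)$. The factorization map $\beta$ simply expresses a multilocal
functional in these coordinates.

\end{document}
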